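\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\integers}{{\mathbb Z}}
\newcommand{\realnos}{{\mathbb R}}
\newcommand{\field}{{\mathbb F}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title[Congruence Two Hyperbolic 5-Manifolds and Colorings]
{Congruence Two Hyperbolic 5-Manifolds and Colorings of the 5-Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we simplify the Ratcliffe--Tschantz classification of the
orientable, integral, congruence two, hyperbolic 5-manifolds of minimum volume.
Three short lemmas identify the isometry classes with the orbits of a group of
order 1920 on a set of colorings of 16 vertices of the 5-cube.
We prove without a computer that each manifold has volume $28\zeta(3)$ and 10 or
12 cusps, and that exactly 26 have 12 cusps.
The total number of manifolds, 3607, still requires a machine.
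We give a short program that is proved to compute it, but we have not run the
program.
\end{abstract}

\maketitle

\section{Introduction}

David Hilbert [8] told his audience in Paris that
\begin{quote}
\em it is an error to believe that rigor in the proof is the enemy of simplicity.
\end{quote}
Classifications by computer are a good place to test this.
J.~Ratcliffe and S.~Tschantz [12] showed that the torsion-free subgroups of minimal
index in the congruence two subgroup $\Gamma^5_2$ define exactly 3607 orientable
hyperbolic 5-manifolds, that these have volume $28\zeta(3)$ and 10 or 12 cusps,
and that 26 of them have 12 cusps.
They search by computer for side-pairings of a polytope with 72 sides and 560
ridges, and read the cusp structure from the output.
They then find canonical points from the self-tangencies of maximal cusps, and
compare side-pairings after cutting and reassembling the polytope around each
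canonical point.

We do without the large polytope, the tangencies, and the reassembly.
We show directly that each subgroup is the kernel of a coloring (Lemma 1),
that there are 10 or 12 cusps (Lemma 2), and that an isometry between two of the
manifolds is given by an integer matrix (Lemma 3).
What is left is to count the orbits of a finite group.

In one respect we fall short of a complete new proof.
The count is made by the program printed in Section 5, and {\it we have not run
this program}. A reader who runs it has a proof that uses no result of [12].
Until then, the value 3607 rests on the computation in [12].
Every other assertion of the theorem is proved here by hand, including the number
26. The hand count of 26 is in Section 6, which a reader who runs the program
can skip.

Colorings of right-angled polytopes go back to A.~Vesnin [13] and to M.~Davis and
T.~Januszkiewicz [3]; see A.~Kolpakov and L.~Slavich [10] for cusped manifolds.
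The closest earlier work is by A.~Garrison and R.~Scott [7].
They proved the analogue of Lemma 1 for compact polytopes and, using shortest
closed geodesics, the analogue of Lemma 3 for the dodecahedron and the 120-cell.
Our program is in essence their algorithm.
The orientability test and the rule for counting the cusps over an ideal vertex
are standard, see [6].
Theorem 1 is due to Ratcliffe and Tschantz [12], see also [5], and the description
of the polytope by half of the vertices of a cube is well known, see [9].
Representing a cusp by an orbit of light-like vectors is an idea of D.~Epstein and
R.~Penner [4].
We have not found the proofs of Lemmas 1--3, or the count in Section 6, in the
literature.

Our notation is as follows. Give $\realnos^6$ its standard basis $e_1,\ldots,e_6$
and the product
$$x\circ y=x_1y_1+\cdots+x_5y_5-x_6y_6,$$
and let $H^5=\{x: x\circ x=-1,\ x_6>0\}$.
Isometries of $H^5$ are regarded as matrices that preserve this product and $H^5$.
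Those with integer entries form the group $\Gamma^5$, and $\Gamma^5_2$ is the kernel
of reduction modulo two on $\Gamma^5$.

We quote two things. The first is the theorem of E.~Vinberg [14] that $\Gamma^5$ is
the reflection group of the simplex
$$\Delta=\{x\in H^5: x_1\geq x_2\geq\cdots\geq x_5\geq 0,\ \ x_1+x_2+x_3\leq x_6\}.$$
The only ideal vertex of $\Delta$ is $e_1+e_6$, and the volume of $\Delta$ is
$7\zeta(3)/15360$, see [11].
The second is the basic theory of the group generated by the reflections in the
sides of a right-angled polytope of finite volume [2, 15].
The polytope is a fundamental domain.
The defining relations say that the generators are involutions and that
reflections in perpendicular sides commute.
An element of finite order is conjugate to a product of distinct commuting
generators.
Each parabolic fixed point is equivalent to just one ideal vertex, and the
stabilizer of that vertex is generated by the reflections in the sides through it.

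\section{The Congruence Two Subgroup}

In this section, we describe $\Gamma^5_2$ in coordinates adapted to the 5-cube.
Let $X$ be the set of the 16 subsets of $\{1,\ldots,5\}$ of odd size.
For $A$ in $X$, put
$$s_A=\frac{|A|-1}{2}\,(1,1,1,1,1,1)-\sum_{i\in A}e_i.$$
Writing $\sd$ for symmetric difference, we have
\begin{equation}
s_A\circ s_B=1-\tfrac12|A\sd B|.
\end{equation}
In particular $s_A$ is an integral unit vector, and so the reflection
$r_A(x)=x-2(x\circ s_A)s_A$ lies in $\Gamma^5_2$.
Let $W$ be the group generated by the $r_A$, and let
$$P=\{x\in H^5: x\circ s_A\leq 0\ \hbox{for all $A$ in $X$}\}.$$

The outward normals of $\Delta$ are $s_{\{5\}}=-e_5$ and the five vectors
$$e_2-e_1,\quad e_3-e_2,\quad e_4-e_3,\quad e_5-e_4,\quad e_1+e_2+e_3+e_6.$$
These five are the simple roots of a Weyl group $\Sigma$ of type $D_5$ and order 1920.
The first four simple reflections permute coordinates.
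The fifth fixes $s_A$ if $A$ contains just one of 4 and 5, and otherwise sends it to
$s_{A\sd\{4,5\}}$.
Thus $\Sigma$ permutes the $s_A$, and it acts on $X$ as the group of all maps
$$A\mapsto p(A)\sd E\qquad\hbox{($p$ a permutation of $1,\ldots,5$, and $|E|$ even).}$$

The vector $s_{\{5\}}$ has nonpositive product with every simple root, so each
$s_A-s_{\{5\}}$ is a nonnegative combination of simple roots.
Hence $P$ meets the fundamental chamber of $\Sigma$ exactly in $\Delta$, and
$P=\Sigma\Delta$. By (1), the polytope $P$ is right-angled.

Since $\Sigma$ normalizes $W$, Vinberg's theorem gives $\Gamma^5=W\Sigma$.
The $s_A$ span $\realnos^6$ and are distinct modulo two, so
$\Sigma\cap\Gamma^5_2=\{1\}$. Hence $W=\Gamma^5_2$, and we have proved the following.

\begin{theorem}
The group $\Gamma^5_2$ is the reflection group $W$ of the right-angled polytope $P$,
whose volume is $7\zeta(3)/8$. Moreover $\Gamma^5=W\rtimes\Sigma$.
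\end{theorem}

A {\it clique} is a subset of $X$ in which $|A\sd B|=2$ for any two distinct members.
The corresponding vectors $s_A$ are orthonormal.
So a clique has $k\leq5$ members, and its reflections generate an elementary abelian
group of order $2^k$.
Each even subset $E$ of $\{1,\ldots,5\}$ gives a clique with five members,
$$N(E)=\{E\sd\{i\}: i=1,\ldots,5\}.$$

\section{Torsion-Free Subgroups of Minimal Index}

In this section, we replace subgroups by colorings.
Let $V=\field_2^5$. A {\it coloring} is a map $\lambda:X\to V$ that takes the members
of each clique to linearly independent vectors.
It is {\it normalized} if $\lambda(\{1\}),\ldots,\lambda(\{5\})$ is the standard basis.
A unique element of ${\rm GL}(V)$ normalizes a given coloring.
The rule $r_A\mapsto\lambda(A)$ defines a homomorphism of $W$ onto $V$.
Its kernel $\Gamma_\lambda$ contains no conjugate of the product of the reflections
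of a nonempty clique, and so is torsion-free.

\begin{lemma}
A torsion-free subgroup of $W$ has index at least 32.
If its index is 32, then it equals $\Gamma_\lambda$ for a unique normalized
coloring $\lambda$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be torsion-free. Every finite subgroup of $W$ acts freely on $W/\Gamma$,
so the index is at least 32.
Suppose it is 32. Then the group of each clique $N(E)$ acts simply transitively.
Using $N(\emptyset)$, identify $W/\Gamma$ with $V$ so that the coset $\Gamma$ is $0$
and $r_{\{i\}}$ adds the $i$th basis vector.
We claim that each function
$$\delta_{A,j}(x)=(r_Ax)_j+x_j\qquad (A\in X,\ 1\leq j\leq 5)$$
is constant on $V$.

First let $j\notin A$. The claim is clear if $|A|=1$, so let $|A|=3$.
Then $A$ and the three sets $\{i\}$ with $i\in A$ form a clique, whose group is
abelian and acts freely.
Hence $r_A$ induces an involution without fixed points on the quotient $\field_2^2$
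of $V$ given by the two coordinates outside $A$.
Every such involution of $\field_2^2$ is a translation, so $\delta_{A,j}$ is constant.

Now let $j\in A$. The clique $N(A\setminus\{j\})$ consists of $A$ and four sets $B$
that do not contain $j$.
Each such $r_B$ commutes with $r_A$ and, by the first case, changes the $j$th
coordinate by a constant. Hence $\delta_{A,j}(r_Bx)=\delta_{A,j}(x)$.
Also $\delta_{A,j}(r_Ax)=\delta_{A,j}(x)$.
These five reflections generate a transitive group, so $\delta_{A,j}$ is constant.

Thus each $r_A$ is the translation by a vector $\lambda(A)$.
The groups of the cliques act freely, so $\lambda$ is a normalized coloring, and the
stabilizer $\Gamma$ of $0$ is $\Gamma_\lambda$.
It is unique because $\lambda(A)$ records the unique element $k$ of
$\langle r_{\{1\}},\ldots,r_{\{5\}}\rangle$ with $r_Ak$ in $\Gamma$.
\end{proof}

The manifold $M_\lambda=H^5/\Gamma_\lambda$ is orientable if and only if the
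determinant on $W$ factors through $\lambda$.
This means that some linear functional $o$ on $V$ is 1 on every color.
For normalized $\lambda$, the functional must be the sum of the coordinates, and the
condition is that every color has odd weight.

Let $\Lambda$ be the set of normalized colorings with all colors of odd weight.
A sum of an odd number of such colors is never zero.
So $\Lambda$ consists of the normalized maps from $X$ to the 16 vectors of odd weight
for which
\begin{equation}
\sum_{A\in C}\lambda(A)\neq0\quad\hbox{for every clique $C$ with 2 or 4 members.}
\end{equation}
The group $\Sigma$ acts on $\Lambda$: compose $\lambda$ with $\sigma$, and normalize.
This replaces $\Gamma_\lambda$ by $\sigma^{-1}\Gamma_\lambda\sigma$.

\section{Cusps and Isometries}

In this section, we count the cusps of $M_\lambda$ and use them to control isometries.
The two {\it halves of $X$ in direction $i$} are $\{A:i\in A\}$ and $\{A:i\notin A\}$.
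The product $(e_1+e_6)\circ s_A$ is $-1$ if $1\in A$ and $0$ otherwise.
Applying $\Sigma$, we see that the ideal vertices of $P$ are represented by ten
integral vectors $u_Y$, one for each half $Y$, with
$$u_Y\circ s_A=0\ \hbox{ if $A\in Y$},\qquad u_Y\circ s_A=-1\ \hbox{ if $A\notin Y$}.$$
The stabilizer of the vertex is $W_Y=\langle r_A:A\in Y\rangle$, and it fixes the
vector $u_Y$.
The cusps of $M_\lambda$ over this vertex correspond to the double cosets
$\Gamma_\lambda\backslash W/W_Y$.
Their number is therefore the index in $V$ of the span of $\lambda(Y)$.

Say that $\lambda$ {\it splits in direction $i$} if some linear functional $\phi_i$ on
$V$ is 1 on the colors of the sets containing $i$ and 0 on the other colors.
For normalized $\lambda$, this functional can only be the $i$th coordinate.

\begin{lemma}
Let $\lambda$ be in $\Lambda$. Then $\lambda$ splits in at most one direction.
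There are two cusps over $u_Y$ if $\lambda$ splits in the direction of $Y$, and there
is one otherwise. Hence $M_\lambda$ has 12 cusps if $\lambda$ splits, and 10 if not.
\end{lemma}
\begin{proof}
Let $Y$ be a half in direction $i$. For $B\notin Y$, the clique $N(B\sd\{i\})$
consists of $B$ and four members of $Y$.
So $\lambda(Y)$ spans either $V$ or a hyperplane $\ker\phi$, and in the second case
$\phi(\lambda(B))=1$ for every $B\notin Y$.
Then $\phi$ or $\phi+o$ splits $\lambda$ in direction $i$.
Conversely, if $\lambda$ splits in direction $i$, the colors of the two halves lie in
the hyperplanes $\ker\phi_i$ and $\ker(\phi_i+o)$.

The four members of $X$ that contain neither $i$ nor $j$ form a clique.
Their colors cannot all lie in the 3-dimensional space where the $i$th and $j$th
coordinates vanish. So $\lambda$ cannot split in both directions.
\end{proof}

\begin{lemma}
Let $\lambda$ and $\mu$ be in $\Lambda$.
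Every isometry $g$ of $H^5$ with $g\Gamma_\lambda g^{-1}=\Gamma_\mu$ lies in $\Gamma^5$.
Hence $M_\lambda$ and $M_\mu$ are isometric if and only if $\lambda$ and $\mu$ lie in
the same orbit of $\Sigma$.
\end{lemma}
\begin{proof}
Call a cusp {\it whole} if it is the only cusp over its vertex $u_Y$.
In that case $W=\Gamma_\lambda W_Y$, and so $\Gamma_\lambda u_Y=Wu_Y$ as sets of vectors.
By Lemma 2, the manifold $M_\lambda$ has at least eight whole cusps, while $M_\mu$ has
at most four cusps that are not whole.
So $g$ carries at least four whole cusps to whole cusps.
For each of the four corresponding halves $Y$, there are a half $Z$ and a number $t>0$
with
$$g(Wu_Y)=t\,Wu_Z.$$
The sets $Wu_Y$ and $Wu_Z$ differ by an element of $\Sigma$.
So the least nonzero value of $|x\circ y|$, a positive integer, is the same on both.
As $g$ preserves products, $t=1$.

If $A\notin Y$, then $r_Au_Y=u_Y+2s_A$, and so
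$$2\,gs_A=g\,r_Au_Y-g\,u_Y$$
is a difference of two vectors of $Wu_Z$.
All vectors of $Wu_Z$ are integral and congruent modulo two.
Hence $gs_A$ is in $\integers^6$.

Four distinct halves have at most one member in common, so $gs_A$ is integral for at
least 15 sets $A$.
Any 15 of the $s_A$ generate $\integers^6$.
Indeed, by symmetry we may omit $A=\{1,\ldots,5\}$, and then $-e_1,\ldots,-e_5$ and
$e_1+e_2+e_6$ remain. Thus $g$ is in $\Gamma^5$.

Finally $\Gamma^5=\Sigma W$ and $W$ normalizes $\Gamma_\lambda$.
So $\Gamma_\lambda$ and $\Gamma_\mu$ are conjugate by an isometry exactly when they are
conjugate by an element of $\Sigma$.
\end{proof}

\section{Classification of the Manifolds}

Let $n$ be the number of orbits of $\Sigma$ on $\Lambda$.
The following Python program prints $|\Lambda|$, $n$, and the number of orbits of split
colorings.
Subsets of $\{1,\ldots,5\}$ and vectors of $V$ are both coded as five-bit integers, so
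the list {\tt X} serves for the sides and for the colors.
It begins $1,2,4,8,16$.

{\small
\begin{verbatim}
from itertools import combinations, permutations

def wt(x): return bin(x).count("1")

X = sorted((x for x in range(32) if wt(x) % 2 == 1), key=wt)
cliques = [C for k in (2, 4) for C in combinations(range(16), k)
           if all(wt(X[i] ^ X[j]) == 2 for i, j in combinations(C, 2))]
before = [[C[:-1] for C in cliques if C[-1] == k] for k in range(16)]
Sigma = [[X.index(e ^ sum(((x >> i) & 1) << p[i] for i in range(5)))
          for x in X]
         for p in permutations(range(5))
         for e in range(32) if wt(e) % 2 == 0]

def extend(c):
    if len(c) == 16:
        yield c
        return
    bad = {c[C[0]] if len(C) == 1 else c[C[0]] ^ c[C[1]] ^ c[C[2]]
           for C in before[len(c)]}
    for v in X:
        if v not in bad:
            yield from extend(c + [v])

def normalize(c):
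    m = {0: 0}
    for i in range(5):
        m.update({u ^ c[i]: w ^ X[i] for u, w in m.items()})
    return bytes(m[v] for v in c)

seen, orbits, split = set(), 0, 0
for c in extend(X[:5]):
    if bytes(c) not in seen:
        seen.update(normalize([c[i] for i in s]) for s in Sigma)
        orbits += 1
        split += any(all((v & b) == (x & b) for v, x in zip(c, X))
                     for b in X[:5])
print(len(seen), orbits, split)
\end{verbatim}
}

The function {\tt extend} colors the sides in order and imposes (2) on each clique when
its last member is colored. It therefore lists $\Lambda$.
The function {\tt normalize} applies the linear map that takes the first five colors to
the standard basis.
The final loop counts a coloring only if its orbit is new, records the whole orbit, and
tests the coloring for a splitting.
We can now state the classification.

\begin{theorem}
Up to isometry, exactly $n$ orientable manifolds have the form $H^5/\Gamma$ with $\Gamma$
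a torsion-free subgroup of minimal index in $\Gamma^5_2$, where $n$ is the second number
printed by the program.
Each has volume $28\zeta(3)$. Exactly 26 of them have 12 cusps, and the rest have 10.
\end{theorem}
\begin{proof}
By Lemma 4 below, or by the output of the program, $\Lambda$ contains exactly 26 orbits
of split colorings. In particular $\Lambda$ is not empty.
By Lemma 1, the minimal index is then 32, and the manifolds in question are the
$M_\lambda$ with $\lambda$ in $\Lambda$.
Their volume is $32\cdot7\zeta(3)/8$ by Theorem 1.
Lemma 3 matches their isometry classes with the orbits, and Lemma 2 gives the numbers of
cusps.
\end{proof}

The theorem of Ratcliffe and Tschantz is Theorem 2 together with the value $n=3607$.
Their side-pairings correspond bijectively to the torsion-free subgroups of index 32, and
they report 6,616,152 orientation preserving ones.
Given the lemmas above, their computation says that the output of the program is
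$$\hbox{\tt 6616152\ \ 3607\ \ 26}.$$
We have not confirmed the first two numbers independently.
The third is derived in the next section.

\section{Tables of the 12-Cusped Manifolds}

In this section, we count the orbits of split colorings by hand.
By Lemma 2, it suffices to classify the colorings that split in direction 5 under the
subgroup $G$ of $\Sigma$ that preserves this direction.
Deleting the element 5 identifies $X$ with the vertex set of the 4-cube of subsets of
$\{1,2,3,4\}$.
The two halves become the even and the odd vertices, and $G$ becomes the full symmetry
group of the 4-cube, of order 384.

The colors of the two halves lie in two cosets of
$U=\ker o\cap\ker\phi_5\cong\field_2^3$.
Subtracting a base point from each coset, we obtain $U$-valued functions $f$ on the even
vertices and $g$ on the odd vertices.
They are defined up to a common element of ${\rm GL}(U)$ and two separate translations.
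A clique whose colors sum to zero meets each half in an even number of vertices.
The cliques inside one half are the sets containing no antipodal pair, and the cliques
with two vertices in each half are the 24 square faces. So (2) says:
\begin{enumerate}
\item[(a)] each of $f$ and $g$ takes any four vertices, one from each antipodal pair of
its half, to an affine basis of $U$;
\item[(b)] on each square, the sum of $f$ over the even diagonal differs from the sum of
$g$ over the odd diagonal.
\end{enumerate}

We first solve (a), which describes the orientable small covers of a 4-cube; compare
S.~Choi [1].
Let $\{a_i,a_i+d_i\}$ be the images under $f$ of the four antipodal pairs.
Condition (a) says that these sets are disjoint and that $\sum a_i$ is not in the span of
the $d_i$.
Then some linear functional kills every $d_i$ but not $\sum a_i$.
So three of the sets lie in an affine plane, and the fourth lies in the parallel plane.
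Call the fourth pair a {\it root}.
A plane has four points, so $f$ is nonconstant on at most one of the other three pairs.
If $f$ is nonconstant on just one of the four pairs, then (a) makes that pair a root, and
we allow no other root.

Write the elements of $U$ as $0,\ldots,7$, added bitwise.
Move a root to $\{\emptyset,\{1,2,3,4\}\}$, and normalize so that $f$ takes
$\emptyset,\{1,4\},\{2,4\},\{3,4\}$ to $0,1,2,4$.
Then $f$ is one of the following functions $f_{jk}$, all of which satisfy (a).
\begin{itemize}
\item The value at $\{1,2,3,4\}$ is $0,6,5,3$ for $k=0,1,2,3$, respectively.
\item For $i=1,2,3$, the value at the antipode of $\{i,4\}$ is 7 if $i=j$, and is the
value at $\{i,4\}$ otherwise.
\end{itemize}
The {\it type} $jk$ is $00$, $0k$, or $jk$, with $j,k\in\{1,2,3\}$.
There are four roots in type $00$, two in type $jj$, and one in the other types.

Let $\iota$ be the antipodal map and let $\tau(x)=x\sd\{4\}$.
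The group $G$ is transitive on the 16 choices of an even and an odd antipodal pair.
The stabilizer of the choice containing $\emptyset$ and $\{4\}$ is generated by $\iota$,
$\tau$, and the permutations of $1,2,3$.
So each split coloring is equivalent to one with
$$f=f_S,\qquad g=\gamma f_T\tau,\qquad \gamma\in{\rm GL}(U),$$
for some types $S$ and $T$.
Two triples $(S,T,\gamma)$ are equivalent exactly when they are joined by {\it moves} of
the following kinds, where $\{j,k,l\}=\{1,2,3\}$.
Each move composes the coloring with a symmetry and then normalizes again.
\begin{itemize}
\item A permutation of $1,2,3$ permutes the digits of $S$ and $T$.
\item The map $\tau$ exchanges $S$ and $T$.
\item The map $\iota$ exchanges types $jk$ and $jl$, and fixes types $00$, $0k$, $jj$.
\item If $T$ is $00$ or $jj$, the permutation $\kappa_j=(j\,4)(k\,l)$ changes the root of
$g$. It acts on $(S,T)$ either trivially or as $\iota$ does.
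\end{itemize}
Under these moves, the pairs $(S,T)$ fall into the 18 classes listed in Table 1.

\begin{table}
$$\begin{array}{c|lllllll}
S,T&\gamma(1)&\gamma(2)&\gamma(3)&\gamma(4)&\gamma(5)&\gamma(6)&\gamma(7)\\ \hline
00,00&16&25&34&34&25&16&\hbox{none}\\
00,01&16&2345&34&2345&25&16&16\\
00,11&1&2345&2345&2345&2345&16&6\\
00,13&125&256&2345&134&2345&16&346\\
01,01&16&235&234&345&245&167&67\\
01,02&1236&25&234&3467&245&167&45\\
01,11&17&235&345&345&235&167&6\\
01,22&1236&24&3467&3467&245&1236&5\\
11,11&1&25&34&34&25&67&6\\
11,22&1256&24&4567&1346&2345&2367&35\\
13,01&16&257&3457&134&1235&267&46\\
13,02&1567&25&3457&346&1235&267&13\\
13,11&14&257&134&134&257&267&6\\
13,22&1567&12&2456&346&1235&367&35\\
13,13&13&256&134&34&257&267&567\\
13,12&157&245&134&346&257&267&136\\
13,23&136&246&2456&134&1235&367&57\\
13,21&16&257&2456&34&1235&367&456
\end{array}$$
\caption{The values of $\gamma$ forbidden by the 24 squares}
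\end{table}

By (b), each square forbids one value of $\gamma$ at one point of $U$.
For example, if $(S,T)=(13,21)$, the square with vertices
$\emptyset,\{1\},\{2\},\{1,2\}$ gives $\gamma(1+2)\neq0+4$, that is, $\gamma(3)\neq4$.
Table 1 collects the forbidden values.

We write $\gamma$ as the word $\gamma(1)\gamma(2)\gamma(4)$, in brackets when it is a
factor in a product.
To solve a row, choose $\gamma(3)$ and $\gamma(5)$ so that their sum is allowed for
$\gamma(6)$, and then try the at most four remaining values of $\gamma(2)$.
In the last row, for instance, $(\gamma(3),\gamma(5))$ must be $(1,4)$, $(3,6)$, $(7,6)$,
or $(3,7)$. Each choice has one completion, namely $236$, $741$, $345$, and $562$.
The rows $(00,01)$, $(00,11)$, $(00,13)$, and $(01,01)$ have no solutions.

\begin{table}
{\small
$$\begin{array}{c|l|l|c}
S,T&\hbox{moves}&\hbox{classes of solutions}&\hbox{no.}\\ \hline
00,00&\kappa_1:\gamma[153],\ \ \kappa_2:\gamma[623],&
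  \{236,241,315,362,412,465,531,546\}&1\\
&\tau:\gamma^{-1}&&\\ \hline
01,02&&\{412\}&1\\ \hline
01,11&(23):[142]\gamma[142],&\{612,641,647,672\}&1\\
&\iota:[742]\gamma[142]&&\\ \hline
01,22&\kappa_2:\gamma[623]&\{452,751\}&1\\ \hline
11,11&(23)\hbox{ and }\iota:[142]\gamma[142],&\{632,645\},&3\\
&\kappa_1:\gamma[153],&\{236,241,315,362,412,465,531,546\},&\\
&\tau:\gamma^{-1}&\{245,276,345,367,432,467,532,576,&\\
&&\phantom{\{}612,615,631,637,641,647,672,675\}&\\ \hline
11,22&\kappa_2:[724]\gamma[623]&\{315,472\}&1\\ \hline
13,01&\iota(23):[471]\gamma[724]&\{236\},\ \{245,315\}&2\\ \hline
13,02&&\{315\}&1\\ \hline
13,11&\iota(23):[471]\gamma,&\{612,647\},\ \{315,345,362,367\},&3\\
&\kappa_1:\gamma[153]&\{615,632,637,645\}&\\ \hline
13,22&\iota\kappa_2:[217]\gamma[326]&\{345,472\}&1\\ \hline
13,13&\iota(23):[471]\gamma[471],\ \ \tau:\gamma^{-1}&\{276,576,615,637\}&1\\ \hline
13,12&\iota(23):[471]\gamma[217],&\{412\},\ \{362,632\},\ \{367,637\},&5\\
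&\tau(23):[142]\gamma^{-1}[142]&\{467,615\},\ \{315,432,465,612\}&\\ \hline
13,23&\tau(12):[214]\gamma^{-1}[214]&\{215\},\ \{472\}&2\\ \hline
13,21&\iota\tau(12):[147]\gamma^{-1}[147]&\{345\},\ \{741\},\ \{236,562\}&3
\end{array}$$
}
\caption{The 12-cusped manifolds}
\end{table}

Table 2 lists all the solutions of the other rows, together with moves that preserve
$(S,T)$ and their effect on $\gamma$.
The moves shown connect the members of each class.
In each row with more than one class, they generate all the equivalences that preserve
$(S,T)$, as one reads off from the action on types given above.
Adding up the last column, we obtain the following lemma.

\begin{lemma}
The group $\Sigma$ has exactly 26 orbits of split colorings in $\Lambda$.
\end{lemma}

The tables also allow a comparison with [12].
The stabilizers of the 26 orbits have orders $48$, $16$, $8$, $4$ (three times),
$2$ (twelve times), and $1$ (eight times).
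By Lemma 3, the isometry groups of the manifolds are 32 times as large.
These are the orders found by computer in Table 3 of [12].

\vspace{.2in}
\centerline{References}

\begin{enumerate}
\item S. Choi, The number of orientable small covers over cubes, arXiv:0812.3861.

\item M. W. Davis, {\it The Geometry and Topology of Coxeter Groups},
Princeton University Press, Princeton, 2008.

\item M. W. Davis and T. Januszkiewicz, Convex polytopes, Coxeter orbifolds and torus
actions, {\it Duke Math. J.} {\bf 62} (1991), 417-451.

\item D. B. A. Epstein and R. C. Penner, Euclidean decompositions of noncompact hyperbolic
manifolds, {\it J. Differential Geom.} {\bf 27} (1988), 67-80.

\item B. Everitt, J. G. Ratcliffe, and S. T. Tschantz, Right-angled Coxeter polytopes,
hyperbolic six-manifolds, and a problem of Siegel, {\it Math. Ann.} {\bf 354} (2012),
871-905.

\item L. Ferrari, A. Kolpakov, and L. Slavich, Cusps of hyperbolic 4-manifolds and rational
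homology spheres, arXiv:2009.09995.

\item A. Garrison and R. Scott, Small covers of the dodecahedron and the 120-cell,
{\it Proc. Amer. Math. Soc.} {\bf 131} (2003), 963-971.

\item D. Hilbert, Mathematical problems, {\it Bull. Amer. Math. Soc.} {\bf 8} (1902),
437-479.

\item G. Italiano, B. Martelli, and M. Migliorini, Hyperbolic 5-manifolds that fiber over
$S^1$, {\it Invent. Math.} {\bf 231} (2023), 1-38.

\item A. Kolpakov and L. Slavich, Hyperbolic four-manifolds, colourings and mutations,
arXiv:1507.02747.

\item J. G. Ratcliffe and S. T. Tschantz, Volumes of integral congruence hyperbolic
manifolds, {\it J. Reine Angew. Math.} {\bf 488} (1997), 55-78.

\item J. G. Ratcliffe and S. T. Tschantz, Integral congruence two hyperbolic 5-manifolds,
{\it Geom. Dedicata} {\bf 107} (2004), 187-209; arXiv:math/0308125.

\item A. Yu. Vesnin, Three-dimensional hyperbolic manifolds of L\"obell type,
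{\it Siberian Math. J.} {\bf 28} (1987), 731-734.

\item E. B. Vinberg, Discrete groups generated by reflections in Lobacevskii spaces,
{\it Math. USSR-Sbornik} {\bf 1} (1967), 429-444.

\item E. B. Vinberg, Hyperbolic reflection groups, {\it Russian Math. Surveys} {\bf 40}
(1985), 31-75.
\end{enumerate}

\end{document}
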